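\documentclass{article}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\def\qed{\ \hfill\fbox{}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\sm}{\setminus}

\title{{\bf Recognizing and coloring weakly chordal graphs\\ in subcubic time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is weakly chordal if it has no hole and no antihole on five or
more vertices.  We give randomized algorithms that recognize these
graphs, and find an optimal coloring, a maximum clique, a maximum stable
set and a minimum clique cover, in time $O(n^{2.69})$.  Recognition and
the last two problems can also be solved in time $\Ot(n+m^{3/2})$,
without fast matrix multiplication.  Here $n$ and $m$ are the numbers of
vertices and edges.  The previous bounds were $O(m^2)$ for recognition,
$O(n^3)$ for coloring and $O(nm)$ for stable sets.
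\end{abstract}

\section{Introduction}

Two non-adjacent vertices form an \emph{even pair} when all chordless
paths joining them have an even number of edges, and a \emph{two-pair}
when all these paths have exactly two edges.  Identifying the vertices of
an even pair changes neither the chromatic number nor the clique number
\cite{fu}.  So a sequence of such identifications that ends in a clique
yields an optimal coloring.  Call a chordless cycle on five or more
vertices a \emph{long hole}, and its complement a \emph{long antihole}.
Maffray and Trotignon \cite{mt} proved that such a sequence exists for
\emph{Artemis graphs}, which have no odd long hole, no long antihole and
no prism (two triangles linked by three disjoint paths, with no further
edge).  L\'ev\^eque, Maffray, Reed and Trotignon \cite{lmrt} showed how
to find it in time $O(n^2m)$.  Their algorithm looks for the pairs one at
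a time, each by a search through the graph.  They end by comparing it
with the ``handle'' method for weakly chordal graphs, and they note that
the same complexity barrier is met there.

A graph is \emph{weakly chordal} if it contains no long hole and no long
antihole; these are the Artemis graphs with no long hole.  Hayward
\cite{hay85} introduced them and proved that they are perfect.  Hayward,
Ho\`ang and Maffray \cite{hhm} colored them by contracting two-pairs.
Spinrad and Sritharan \cite{ss} recognized them in time $O(n^2m)$.
Hayward, Spinrad and Sritharan \cite{hss} then obtained $O(m^2)$ for
recognition, $O(n^3)$ for coloring and maximum clique, and $O(nm)$ for
maximum stable set and clique cover.  Different recognition methods
\cite{bbh,np} also give $O(m^2)$.  As far as we know, no published
algorithm recognizes dense weakly chordal graphs in time
$O(n^{4-\varepsilon})$, or colors them in time $O(n^{3-\varepsilon})$.
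We show that both tasks take less than cubic time.

Let $\gamma$ be such that two $n\times n$ matrices can be multiplied in
$O(n^\gamma)$ operations.  One may take $\gamma=2.372$ \cite{alman}, and
then $(3+\gamma)/2<2.69$.  The notation $\Ot$ hides powers of $\log n$.
Put
\[
M(n,m)=n+\min\{m^{3/2},\ n^{(3+\gamma)/2}\}.
\]

\begin{theorem}\label{thm:main}
There are randomized algorithms which, given a graph $G$ with $n$
vertices and $m$ edges, do the following with probability at least
$1-1/n$.\\
(1) Decide whether $G$ is weakly chordal, and return a long hole or long
antihole if it is not, in time $\Ot(M(n,m))$.\\
(2) If $G$ is weakly chordal, find a maximum stable set and a minimum
clique cover in time $\Ot(M(n,m))$.\\
(3) If $G$ is weakly chordal, find an optimal coloring and a maximum
clique in time $\Ot(n^{(3+\gamma)/2})$.\\
The bound $\Ot(n+m^{3/2})$ in (1) and (2) does not use fast matrix
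multiplication.
\end{theorem}

The theorem does not cover all Artemis graphs.  We return to this in
Section~\ref{sec:int}, where we also find a maximal interesting set (the
first step of \cite{lmrt}) in any graph in time $O(n^\gamma\log n)$.

Let $G=(V,E)$ be a graph.  Adjacent vertices \emph{see} each other and
non-adjacent ones \emph{miss} each other.  A vertex $t$ that is not an
end of an edge $e$ \emph{covers} $e$ if it sees an end of $e$, and
\emph{misses} $e$ otherwise.  We write $N(t)$ for the neighbourhood of
$t$, $N(S)$ for the union of the neighbourhoods of the vertices of $S$,
$G[P]$ for the subgraph induced by $P$, and $\overline{G}$ for the
complement.  The length of a path is its number of edges.  An
\emph{antipath} of $G$ is a chordless path of $\overline{G}$, and its
length is measured in $\overline{G}$.  In an antipath of length at least
$3$, each interior vertex sees one of the ends, and the two vertices next
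to it along the antipath see each other.

\section{The method}

An edge $xy$ is a \emph{co-pair} if no antipath of length at least $3$
has ends $x,y$; that is, $\{x,y\}$ is a two-pair of $\overline{G}$.  An
antipath of length $3$ with ends $x,y$ is the same thing as a chordless
path of length $3$ with middle edge $xy$.

Given an ordering $e_1,\ldots,e_m$ of the edges, let $G_i$ be the graph
obtained from $G$ by deleting $e_1,\ldots,e_{i-1}$.  The ordering is an
\emph{elimination order} if each $e_i$ is a co-pair of $G_i$.  A
\emph{fault} of the ordering is a chordless path of length $3$ in some
$G_i$ whose middle edge is $e_i$.  An elimination order has no fault.
The next two lemmas are known, and we include their short proofs.

\begin{lemma}[\cite{ss}]\label{lem:del}
If $xy$ is a co-pair of a weakly chordal graph $G$, then $G-xy$ is weakly
chordal.
\end{lemma}
\emph{Proof.} A long hole or long antihole of $G-xy$ must contain $x$ and
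$y$.  A long antihole would give an antipath of length at least $4$
between them in $G$.  This also excludes holes of length $5$.  In a
longer hole, each of the two arcs between $x$ and $y$ has at most three
edges, since $G$ has no long hole.  So the hole is
$x$-$b$-$a$-$y$-$a'$-$b'$-$x$, and $b$-$x$-$y$-$a'$ is a chordless path
of $G$, a contradiction.  \qed

\begin{lemma}[\cite{hay96,ss}]\label{lem:fault}
If $G$ is not weakly chordal, then every ordering of its edges has a
fault.
\end{lemma}
\emph{Proof.} If $G$ has a long hole, the first of its edges to be
deleted gives a fault.  Otherwise let $i$ be largest such that $G_i$ has
a long antihole.  The ends of $e_i$ lie on this antihole and split it
into two antipaths, one of which has length at least $3$.  Its length is
exactly $3$, or else it would be a long antihole of $G_{i+1}$.  So it is
a fault.  \qed

\medskip

There are thus two tasks: to find an elimination order when $G$ is weakly
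chordal, and to test whether a given ordering has a fault.  We cannot
afford a separate search or test for each edge.

For the first task we keep an ordered partition of $E$ into blocks, and
we refine all blocks at once, so that $O(\log m)$ rounds suffice.
Section~\ref{sec:closed} says which blocks are allowed, and
Section~\ref{sec:order} shows how to split them.  For the second task we
compute only the parity of the number of faults
(Section~\ref{sec:check}).  Both tasks come down to counting common
neighbours (Section~\ref{sec:count}).  Once an elimination order is
known, a greedy pass along it solves the optimization problems
(Section~\ref{sec:color}).

\section{Closed sets}\label{sec:closed}

We call a set $P\subseteq V$ \emph{closed} if:
\begin{quote}
(C1) no chordless path of length at least $3$ has its ends outside $P$
and its interior in $P$;

(C2) no antipath of length at least $3$ has its ends in $P$ and its
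interior outside $P$.
\end{quote}
This is modelled on the balanced pairs of \cite{crst}, where only odd
lengths are forbidden.  The set $V$ is closed, and an edge $xy$ is a
co-pair if and only if $\{x,y\}$ is closed.  By (C2), an antipath with
both ends in a closed set $P$ never has two consecutive vertices outside
$P$.

We call $P$ \emph{uniform} if every vertex outside $P$ either has no
neighbour in $P$ or covers all edges of $G[P]$.  Deleting edges of $G[P]$
keeps $P$ uniform.

\begin{lemma}\label{lem:easy}
A closed set $P$ remains closed if we remove from it isolated vertices of
$G[P]$, or if we delete from $G$ some edges of $G[P]$.
\end{lemma}
\emph{Proof.} In a path that violates (C1), or an antipath that violates
(C2), each vertex outside the set has a neighbour in the set.  This gives
the first statement.  For the second, an antipath that violates (C2)
after the deletion did so before.  Suppose a path $Q$ violates (C1) after
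the deletion.  In $G$ its ends miss each other and have no common
neighbour on $Q$.  So a shortest path between them in $G[V(Q)]$ violates
(C1).  \qed

\begin{lemma}\label{lem:out}
Let $G$ be weakly chordal, $P$ be closed and $t\notin P$.  Then
$P'=P\sm N(t)$ is closed.
\end{lemma}
\emph{Proof.} Since $t$ has no neighbour in $P'$, it is not on any path
or antipath that violates (C1) or (C2) for $P'$.

Let $Q$ be a path with ends $s,s'$ that violates (C1) for $P'$.  As $P$
is closed, we may assume that $s\in P$, so $t$ sees $s$.  If $t$ sees
$s'$, then $Q$ and $t$ form a long hole.  Otherwise $s'\notin P$, and
$t$-$s$-$Q$-$s'$ violates (C1) for $P$.  So $P'$ satisfies (C1).

Now let $v_0,\ldots,v_k$ be an antipath that violates (C2) for $P'$.  We
have $k\ge4$, because $P'$ satisfies (C1).  Some interior vertex $s$
misses $t$, for otherwise $t$ completes a long antihole.  Then
$s\notin P$, so both vertices next to $s$ along the antipath are in $P$.
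One of them, say $p$, is interior; hence $p\in P\sm P'$ and $p$ sees $t$.
Since $k\ge4$, some $z\in\{v_0,v_k\}$ sees both $p$ and $s$.  Then
$t$-$p$-$z$-$s$ violates (C1) for $P$, a contradiction.  \qed

\begin{lemma}\label{lem:in}
If $P$ is closed and uniform and $t\in P$, then $P\sm\{t\}$ is closed.
\end{lemma}
\emph{Proof.} A path that violates (C1) for $P\sm\{t\}$ must go from $t$
to a vertex $s\notin P$.  Then $s$ has a neighbour in $P$ and misses the
first edge of the path.  An antipath that violates (C2) for $P\sm\{t\}$
has at least two interior vertices, so it has one, say $s$, outside $P$.
The two vertices next to $s$ along the antipath form an edge of $G[P]$
that $s$ misses, while $s$ sees an end of the antipath.  In both cases
$P$ is not uniform.  \qed

\medskip

The next proof is a form of Hayward's handle argument \cite{hay97,hss}.

\begin{lemma}\label{lem:block}
Let $G$ be weakly chordal and $P$ be closed.  Deleting all edges of
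$G[P]$ leaves a weakly chordal graph.
\end{lemma}
\emph{Proof.} Suppose $G[P]$ has an edge, and let $P'$ be a minimal
closed subset of $P$ that contains an edge.  By Lemma~\ref{lem:out} and
minimality, $P'$ is uniform.  By Lemma~\ref{lem:in} and minimality,
$|P'|=2$.  So $P'$ is a co-pair.  Delete this edge, apply
Lemmas~\ref{lem:del} and~\ref{lem:easy}, and repeat.  \qed

\section{Counting common neighbours}\label{sec:count}

The bucketing in the second half of the next proof follows Matou\v{s}ek
\cite{mat} and Duan and Pettie \cite{dp}.

\begin{lemma}\label{lem:count}
Let the edges of a graph be numbered $1,\ldots,m$.  Let each vertex $t$
have an integer weight $r(t)$ of $O(\log n)$ bits, and let each edge $xy$
have a threshold $\theta(xy)\in\{0,\ldots,m\}$.  In time $\Ot(M(n,m))$
one can compute, for all edges $xy$, the total weight of the vertices $t$
such that $xt$ and $yt$ are both edges with numbers greater than
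$\theta(xy)$.
\end{lemma}
\emph{Proof.} For each edge, scan the neighbours of the end of smaller
degree.  This examines $O(m^{3/2})$ vertices in total \cite{cn}.

For the other bound, put $g=\lceil n^{(3-\gamma)/2}\rceil$ and
$L=\lceil n/g\rceil$.  Cut $\{0,\ldots,m\}$ into at most $g$ intervals of
size $O(nL)$, and treat each interval $I$ in turn.  The
\emph{checkpoints} of a vertex $x$ are the last element of $I$ and the
number of every $L$-th edge at $x$ among those numbered in $I$.  There
are $O(n)$ pairs $(x,c)$ with $c$ a checkpoint of $x$.  For each of them
form the incidence vector of the vertices $t$ such that $xt$ is an edge
with number greater than $c$.  One matrix product gives all the
$r$-weighted inner products of these vectors.

If $\theta(xy)\in I$, take the least checkpoints of $x$ and of $y$ that
are at least $\theta(xy)$.  Their inner product accounts for all the
required vertices except at most $2L$, which we inspect directly.  The
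total time is $\Ot(gn^\gamma+mL)=\Ot(n^{(3+\gamma)/2})$.  \qed

\section{Finding an elimination order}\label{sec:order}

In this section $G$ is weakly chordal.  Consider an ordered partition of
$E$ into \emph{blocks}.  The \emph{stage} of a block $F$ is the graph
obtained from $G$ by deleting all earlier blocks, and $V(F)$ is the set
of ends of the edges of $F$.

A block $F$ is \emph{good} if, in its stage, it is the set of all edges
inside some closed set.  By Lemma~\ref{lem:easy} this set can be taken to
be $V(F)$.  By Lemma~\ref{lem:block}, the stage of a block is weakly
chordal whenever all earlier blocks are good; we use this without further
mention.  Replacing a block by a sequence of smaller blocks does not
alter the stage of any other block.  Empty blocks are always discarded.

The partition with the single block $E$ is good, and a partition into
good blocks of size $1$ is an elimination order.  We pass from the former
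to the latter with two algorithms.

\begin{quote}
{\bf Algorithm Sort\_Block}

{\it Input:} A good block $F$, with $P=V(F)$.

{\it Output:} A sequence of good blocks that replaces $F$.

{\it Method:} Give the vertices independent uniform random weights in
$\{1,\ldots,n^c\}$, where $c$ is a large constant.  For $e\in F$, let
$Z(e)$ be the set of vertices outside $P$ that cover $e$ in the stage of
$F$.  Group the edges of $F$ by the total weight of $Z(e)$, and list the
groups by increasing weight.
\end{quote}

Two given distinct sets have the same weight with probability at most
$n^{-c}$.  Only polynomially many pairs of sets are ever compared, so we
assume from now on that this does not happen.

\begin{lemma}\label{lem:sort}
Let $F'$ be a block produced by Algorithm Sort\_Block, and let $S$ be the
set of vertices outside $P$ that miss the edges of $F'$.  In the stage of
$F'$, the set $P\sm N(S)$ is closed and its edge set is $F'$.  In
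particular $F'$ is good, and each vertex outside $P$ either covers all of
$F'$ or has no neighbour in $V(F')$.
\end{lemma}
\emph{Proof.} We argue by induction along the sequence.  All edges of
$F'$ have the same set $Z(e)$, namely $Z=V\sm(P\cup S)$.  In the stage of
$F'$, the set $P$ is closed by Lemma~\ref{lem:easy}, so $P\sm N(S)$ is
closed by repeated use of Lemma~\ref{lem:out}.  An edge $e\in F$ lies
inside $P\sm N(S)$ if and only if $Z(e)\subseteq Z$.  If the inclusion is
strict, then $e$ is in an earlier block.  \qed

\medskip

Sorting alone may leave one block almost as big as $F$.  The next
algorithm prevents this.  Fix a good block $F$ with $f\ge2$ edges, and
put $P=V(F)$.  Call a subset of $F$ \emph{large} if it has more than
$7f/8$ edges.  Call a set $X\subseteq P$ \emph{heavy} if the degrees of
its vertices in the graph $(P,F)$ sum to at least $f/4$, and \emph{light}
otherwise.  These notions stay fixed while $F$ is being split.  We have:
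\begin{quote}
$(*)$ A large set contains an edge with an end in any given heavy set.
Fewer than $f/4$ edges of $F$ have an end in any given light set.
\end{quote}
The first statement holds because at least $f/8$ edges of $F$ meet a
heavy set.  At most one of the blocks that replace $F$ can be large.

\begin{quote}
{\bf Algorithm Split\_Block}

{\it Input:} A good block $F$ with $f\ge2$ edges.

{\it Output:} A sequence of good blocks, none large, that replaces $F$.

{\it Method:} Perform the following steps, and stop as soon as a step
leaves no large block.

{\it Step~1.} Apply Sort\_Block to $F$.

{\it Step~2.} Let $F'$ be the large block, $G'$ its stage, and
$P'=V(F')$.  Neighbourhoods in this step are taken in $G'$.  Set $D:=P'$.

While the edge set of $G'[D]$ is large and some $t\in P\sm D$ has a
neighbour in $D$ and is such that $N(t)\cap P'$ is light, set
$D:=D\sm N(t)$.

Replace $F'$ by the edge set of $G'[D]$ followed by the rest of $F'$.

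{\it Step~3.} Let $U$ be the set of ends of the edges of the large block.
Apply Sort\_Block to this block.

{\it Step~4.} Let $F''$ be the large block and $J$ the graph $(U,F'')$.
We choose vertices $t_1,t_2,\ldots$ and write
$U_i=U\sm\{t_1,\ldots,t_i\}$.  Set $C:=U$, $R:=U$, $i:=0$.

While $C\ne\emptyset$ do:\\
(a) If $C\subseteq R$, \emph{reset} $R:=U_i$.\\
(b) Remove a vertex $t$ from $C$, choosing it outside $R$ if possible.\\
(c) If $N_J(t)\cap R$ is heavy, set $i:=i+1$, $t_i:=t$,
$R_i:=N_J(t)\cap R$ and $R:=R_i$.

Let $k$ be the final value of $i$.  Put $J_0=J$.  For $i=1,\ldots,k$, let
$B_i$ be the set of edges of $J_{i-1}$ inside $U_i\sm R_i$, and put
$J_i=J_{i-1}-B_i$.  Let $B$ be the edge set of $J_k[U_k]$, and let $S_i$
be the star formed by the edges from $t_i$ to $R_i$.

Replace $F''$ by $B_1,\ldots,B_k,B$, followed by the edges of
$S_k,\ldots,S_1$, each of these last edges being a block by itself.

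{\it Step~5.} The large block is now $B$.  Neighbourhoods in this step
are taken in $J_k[U_k]$.  Set $D:=U_k$.

While the edge set of $J_k[D]$ is large do: if some $t\in U_k\sm D$ has a
neighbour in $D$, set $D:=D\sm N(t)$; else remove any one vertex from
$D$.

Replace $B$ by the edge set of $J_k[D]$ followed by the rest of $B$.
\end{quote}

\begin{lemma}\label{lem:split}
Algorithm Split\_Block is correct.
\end{lemma}
\emph{Proof.} Steps~1 and~3 produce good blocks by Lemma~\ref{lem:sort}.

\emph{Step~2.} The set $D$ stays closed in $G'$ by Lemma~\ref{lem:out},
so the first new block is good.  The second is good because $P'$ is still
closed in its stage.  By $(*)$ an iteration removes fewer than $f/4$
edges from $G'[D]$, so more than $5f/8$ remain at the end.  Hence only
the first new block can be large.

\emph{Step~3.} We claim that, in the stage of $F''$, the set $U$ is
closed and uniform and has edge set $F''$.  By Lemma~\ref{lem:sort} it is
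enough to show that a vertex $t\notin U$ that misses the edges of $F''$
has no neighbour in $U$.  Let $D$ be the set obtained in Step~2, so that
$U\subseteq D\subseteq P'$.  The edges between $U$ and $V\sm U$ are still
those of $G'$.

If $t\notin P$, the claim follows from Lemma~\ref{lem:sort} applied to
Step~1.  If $t\in D\sm U$, then $t$ is isolated in $G'[D]$.  If
$t\in P\sm D$, then $N(t)\cap P'$ contains no end of an edge of $F''$, so
it is light by $(*)$.  The loop of Step~2 stopped while $G'[D]$ was
large, so $t$ has no neighbour in $D$.  This proves the claim.

\emph{Step~4.} We first show:
\begin{quote}
$(**)$ When $t$ is removed from $C$, after $i$ vertices have been chosen,
$N_J(t)\cap R$ is the neighbourhood of $t$ in $J_i[U_i]$.
\end{quote}
We always have $R\subseteq U_i$.  An edge $tv$ of $J$ with $v\in U_i$ is
absent from $J_i$ if and only if $t,v\notin R_h$ for some $h\le i$.
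Between two resets the set $R$ only decreases.  So if $t_h$ was chosen
before the last reset, then $C\subseteq R_h$ at the first reset after it,
and $t\in R_h$.  If no vertex has been chosen since the last reset, it
follows that no such edge is absent; as $R=U_i$, $(**)$ holds.  Otherwise
$R=R_i$, the choice in (b) gives $t\notin R$, and $R\subseteq R_h$ for
all $t_h$ chosen since the last reset.  Then $tv$ is absent if and only
if $v\notin R$.  This proves $(**)$.

Thus $R_i$ is the neighbourhood of $t_i$ in $J_{i-1}[U_{i-1}]$.  It
follows that $B_1,\ldots,B_k,B,S_1,\ldots,S_k$ partition $F''$.

Suppose that $U_{i-1}$ is closed and uniform in the stage of $B_i$; this
holds for $i=1$ by the claim above.  Then $U_i$ is closed by
Lemma~\ref{lem:in}, and $U_i\sm R_i$ is closed by Lemma~\ref{lem:out}.
So $B_i$ is good.  Once $B_i$ is deleted, $t_i$ covers all edges inside
$U_i$, so $U_i$ is closed and uniform.  By induction all $B_i$ are good,
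$B$ is good, and $U_k$ is uniform in the stage of $B$.

Now consider an edge $t_iv$ of $S_i$.  Since the stage of $B_i$, only
edges inside $U_{i-1}$ have been deleted.  So $U_{i-1}$ is closed and
uniform in the stage of $t_iv$, and all its edges there are incident with
$t_i$.  Remove its vertices other than $t_i,v$ one by one.  A removed
vertex either sees $t_i$, and covers all remaining edges, or has no
neighbour in the set.  So the set stays uniform, and it stays closed by
Lemma~\ref{lem:in}.  Hence $\{t_iv\}$ is a good block.

No $B_i$ is large, by $(*)$, because $R_i$ is heavy.  A single edge is
not large, since $f\ge2$.  So only $B$ can be large.

\emph{Step~5.} Every vertex of $U_k$ failed the test (c), so by $(**)$
its neighbourhood in $J_k[U_k]$ is light.  The set $D$ stays closed in
the stage of $B$.  For the first kind of iteration this is
Lemma~\ref{lem:out}.  In the second kind, no vertex of $U_k\sm D$ has a
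neighbour in $D$, so $D$ is uniform and Lemma~\ref{lem:in} applies.  Both
new blocks are therefore good.  The edges lost in one iteration all have
an end in the neighbourhood of a single vertex, so there are fewer than
$f/4$ of them.  Thus the first new block has more than $5f/8$ and at most
$7f/8$ edges, and neither new block is large.  \qed

\begin{lemma}\label{lem:Osplit}
Algorithm Split\_Block can be applied to all blocks of size at least $2$
of a partition into good blocks in total time $\Ot(M(n,m))$.
\end{lemma}
\emph{Proof.} We run each step on all blocks together.  The edges are
numbered in a way that respects the current order of the blocks.

\emph{Steps~1 and~3.} Let $xy$ belong to a block that is being sorted.  A
block contains all edges of its stage inside its vertex set.  So $Z(xy)$
consists of the vertices $t$ such that $xt$ or $yt$ is an edge of a later
block.  The weight of those with $xt$ in a later block is a partial sum
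along the adjacency list of $x$, and likewise for $y$.  The weight of
those that are counted twice is given by Lemma~\ref{lem:count}, with the
last number of the block as threshold.  One application of that lemma
serves all blocks.

\emph{Steps~2 and~5.} These read only edges of $F$.  As $D$ decreases,
each vertex needs to be tried as $t$ only once after it is outside $D$.
So they take time $O(f)$.

\emph{The loop of Step~4.} Keep $C\cap R$ and $C\sm R$ as two lists, and
represent the state $R=U_i$ by a flag.  Testing $t$ takes time
proportional to its degree in $J$.  When $t_i$ is chosen we scan
$C\cap R$.  A scanned vertex either lies in $R_i$, and is charged to an
edge at $t_i$, or moves to $C\sm R$.  In the latter case it leaves $C$
before the next reset, so it moves only once.  The loop takes time
$O(f)$, and it gives the stars $S_i$.

\emph{The blocks $B_i$ and $B$.} Let $xy$ be an edge of $F''$ that is in
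no star, and let $\ell\le k$ be largest with $x,y\in U_\ell$.  Then $xy$
is in $B_j$ for the least $j\le\ell$ with $x,y\notin R_j$, and in $B$ if
there is no such $j$.  For $j\le\ell$, let $a_j(x)$ count the indices
$h\le j$ with $x\in R_h$, and let $b_j(xy)$ count those with
$x,y\in R_h$.  Then $xy\in B_1\cup\cdots\cup B_j$ if and only if
\[
a_j(x)+a_j(y)-b_j(xy)<j .
\]
The values $a_j$ are read from sorted lists.

To get $b_j(xy)$, number $F''$ so that $S_k,\ldots,S_1$ come last, in
this order.  Apply Lemma~\ref{lem:count} with unit weights twice, once
with the threshold just before $S_j$ and once with the last number of
$F''$, and subtract.  For a vertex $t$ counted in the difference, one of
$xt,yt$ is in some $S_h$ with $h\le j$.  As $x,y\in U_j$, we have
$t=t_h$.  The other edge then lies inside $U$, so it is not in a block
after $F''$, and it is in $S_h$ too.  Hence the difference is $b_j(xy)$.

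Each edge may have its own threshold.  So we can run a binary search on
$j$ for all edges of all blocks at once, with $O(\log n)$ applications of
Lemma~\ref{lem:count}.  \qed

\begin{lemma}\label{lem:order}
An elimination order of a weakly chordal graph can be found, with high
probability, in time $\Ot(M(n,m))$.
\end{lemma}
\emph{Proof.} Start with the single block $E$ and apply
Lemma~\ref{lem:Osplit} repeatedly.  By Lemma~\ref{lem:split} all blocks
stay good, and after $O(\log m)$ rounds they all have size $1$.  \qed

\medskip

Here and below, ``with high probability'' means that the probability of
failure is at most $n^{-d}$, for any constant $d$ fixed in advance.

\section{Checking an ordering}\label{sec:check}

Now $G$ is any graph, with any ordering $e_1,\ldots,e_m$ of its edges.
Let $\Phi$ be the number of faults.  Linear relations between the numbers
of four-vertex subgraphs were used by Kloks, Kratsch and M\"uller
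\cite{kkm}.  Vassilevska Williams, Wang, Williams and Yu \cite{vwwy}
evaluated such relations modulo small integers on random induced
subgraphs.  We apply their idea to the whole sequence $G_1,\ldots,G_m$ at
once.

For $e_i=xy$, let $q_i$ be the number of common neighbours of $x,y$ in
$G_i$, and let $p_i$ be their number in $G$.  Let
$\alpha_i=d_{G_i}(x)-1-q_i$ and $\beta_i=d_{G_i}(y)-1-q_i$.  Let $N$ be
the number of cycles of length $4$ in $G$, with chords allowed, and let
$K$ be the number of cliques of size $4$.

\begin{lemma}\label{lem:id}
We have
\[
\Phi=\sum_{i=1}^m\left(\alpha_i\beta_i-\binom{q_i}{2}+\binom{p_i}{2}\right)-N-2K .
\]
\end{lemma}
\emph{Proof.} Let $c_i$ be the number of chordless $4$-cycles of $G_i$
that use the edge $e_i=xy$.  The product $\alpha_i\beta_i$ counts the
pairs made of a vertex that sees $x$ but not $y$ and a vertex that sees
$y$ but not $x$ in $G_i$, both different from $x,y$.  Such a pair gives a
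fault if it is non-adjacent and a chordless $4$-cycle if it is adjacent.
So $\Phi=\sum\alpha_i\beta_i-\sum c_i$.

Let $d_i$ be the number of non-adjacent pairs of common neighbours of
$x,y$ in $G_i$.  Deleting $e_i$ destroys $c_i$ chordless $4$-cycles and
creates $d_i$.  None is left at the end.  So $\sum c_i=C+\sum d_i$, where
$C$ is the number of chordless $4$-cycles of $G$.  Each clique of size
$4$ gives an adjacent pair of common neighbours exactly once, when its
first edge is deleted.  So $\sum d_i=\sum\binom{q_i}{2}-K$.

Finally let $D$ be the number of four-vertex sets that induce exactly
five edges in $G$.  Then $N=C+D+3K$ and $\sum\binom{p_i}{2}=D+6K$, whence
$C=N-\sum\binom{p_i}{2}+3K$.  Substituting gives the formula.  \qed

\medskip

The term $K$ is the expensive one, and it vanishes modulo $2$.

\begin{quote}
{\bf Algorithm Check\_Order}

{\it Input:} A graph $G$ and an ordering of its edges.

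{\it Output:} The answer ``fault'' or ``no fault''.

{\it Method:} Repeat $O(\log n)$ times: choose a uniformly random set
$X\subseteq V$, and use Lemma~\ref{lem:id} to compute the parity of the
number of faults of the ordering restricted to $G[X]$.  Answer ``fault''
if this number is odd at least once, and ``no fault'' otherwise.
\end{quote}

\begin{lemma}\label{lem:check}
Algorithm Check\_Order is correct with high probability, and it takes
time $\Ot(M(n,m))$.
\end{lemma}
\emph{Proof.} The faults of the restricted ordering are the faults whose
four vertices lie in $X$.  So if there is no fault, the answer is right.

A set of four vertices carries at most one fault, because only two edges
remain in it once the middle edge is deleted.  Hence, if there is a
fault, the computed parity is a non-zero multilinear polynomial of degree
$4$ over the two-element field in the indicator variables of $X$.  Such a
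polynomial takes the value $1$ with probability at least $1/16$.  (Fix
the variables outside one monomial of degree $4$.  What remains is a
non-zero function of four variables.)  So $O(\log n)$ trials suffice.

The numbers $q_i$ and $p_i$ are given by Lemma~\ref{lem:count} with
thresholds $i$ and $0$, and $\alpha_i,\beta_i$ follow from them.  The
number $N$ can be computed in time $O(n+m^{3/2})$ \cite{cn}, or from the
square of the adjacency matrix.  \qed

\medskip

\emph{Proof of Theorem~\ref{thm:main}(1).} Run the algorithm of
Lemma~\ref{lem:order}, and reject $G$ if it does not return an ordering
of $E$ within its time bound.  Otherwise accept $G$ if and only if
Check\_Order answers ``no fault''.  With high probability this is
correct, by Lemmas~\ref{lem:fault}, \ref{lem:order} and~\ref{lem:check}.

It remains to find an \emph{obstruction}, that is, a long hole or long
antihole, when $G$ is rejected.  Given a list of vertices, $O(\log n)$
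recognition tests find the shortest initial segment such that an
obstruction survives the deletion of the rest of the list.  Delete that
rest.  If the segment is not empty, its last vertex lies in every
remaining obstruction; we mark it and take it off the list.

Do this once with the list of all vertices, and let $v$ be the marked
vertex.  Then do it up to three times with the list of neighbours of $v$.
If only two neighbours $a,b$ get marked, they are the only neighbours of
$v$ left, and every obstruction is a hole through $a$-$v$-$b$.  A
shortest path from $a$ to $b$ that avoids their common neighbours then
completes a long hole.  If three neighbours get marked, every obstruction
is an antihole.  We then do the same with the non-neighbours of $v$, and
find the shortest path in the complement.  A breadth-first search of the
complement takes time $O(n+m)$.  \qed

\section{Finding a coloring}\label{sec:color}

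The algorithm of \cite{hhm} looks for a new two-pair after each
contraction.  We show that an elimination order, computed once for the
original graph, dictates all the contractions.

\begin{quote}
{\bf Algorithm Merge\_Cliques}

{\it Input:} A graph $G$ and an elimination order $e_1,\ldots,e_m$.

{\it Output:} A partition of $V$ into cliques and a stable set of the
same size.

{\it Method:}

{\it Step~1.} Start with the partition of $V$ into singletons.  Let $Q$
be the graph whose vertices are the current parts, two parts being
adjacent when their union is a clique of $G$.  For $i=1,\ldots,m$: if the
ends of $e_i$ lie in two adjacent parts, merge these parts.

{\it Step~2.} Let $I$ be the set of all final parts.  Undo the merges in
reverse order.  When a member of $I$ is split into $X$ and $Y$, replace
it in $I$ by $X$ if $X$ has no neighbour in $Q$ among the other members
of $I$, and by $Y$ otherwise.

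Return the final partition of Step~1 and the set $I$.
\end{quote}

\begin{lemma}\label{lem:merge}
Algorithm Merge\_Cliques is correct and takes time $\Ot(n+m)$.
\end{lemma}
\emph{Proof.} Once $e_i$ has been treated, its ends lie in the same part
or in non-adjacent parts, and this remains true.  So, just before $e_i$
is treated, two parts are adjacent in $\overline{Q}$ if and only if
$\overline{G_i}$ has an edge between them.  Moreover each part is
connected in $\overline{G_i}$, through the edges that caused its merges.

Suppose that $e_i=xy$ merges $X\ni x$ and $Y\ni y$.  We claim that $Q$
has no chordless path $A$-$X$-$Y$-$B$.  Otherwise $X$-$B$-$A$-$Y$ is a
chordless path of $\overline{Q}$, so $X\cup B\cup A\cup Y$ is connected
in $\overline{G_i}$.  A shortest path from $x$ to $y$ in this set has
length $2$, because $e_i$ is a co-pair of $G_i$.  Its middle vertex lies
in one of the four parts, and in each case $X$-$B$-$A$-$Y$ gets a chord
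in $\overline{Q}$.  This proves the claim.

At the end of Step~1 the graph $Q$ has no edge, so $I$ is stable in $Q$.
Suppose that a member of $I$ is split into $X,Y$, and that other members
$A$ and $B$ see $X$ and $Y$ respectively.  Neither $A$ nor $B$ sees both,
since $I$ was stable.  So $A$-$X$-$Y$-$B$ is a chordless path, contrary
to the claim.  Hence $I$ stays stable and keeps its size, and it ends as
a stable set of $G$.

A merge replaces two adjacency lists of $Q$ by their intersection.  It
takes time $\Ot(d_Q(X)+d_Q(Y))$, and it lowers the number of edges of $Q$
by at least $\max\{d_Q(X),d_Q(Y)\}$.  So Step~1 takes time $\Ot(n+m)$.
If the discarded lists are stored, so does Step~2.  \qed

\medskip

\emph{Proof of Theorem~\ref{thm:main}(2) and (3).} A partition into
cliques and a stable set of the same size are both optimal.  So (2)
follows from Lemmas~\ref{lem:order} and~\ref{lem:merge}.  For (3), apply
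(2) to $\overline{G}$, which is weakly chordal too.  \qed

\section{Interesting sets and handles}\label{sec:int}

A non-empty set $T$ is \emph{interesting} in $G$ if $\overline{G}[T]$ is
connected and the vertices that see all of $T$ do not form a clique.
Maximal interesting sets are found in time $O(nm)$ in \cite{lmrt}, where
it is also shown that they give handles of $\overline{G}$.  The
distinction between heavy and light neighbourhoods lowers this bound for
dense graphs.  No randomness and no assumption on $G$ are needed.

\begin{lemma}
In any graph one can find a maximal interesting set, or decide that there
is none, in time $O(n^\gamma\log n)$.
\end{lemma}
\emph{Proof.} We work in $H=\overline{G}$.  For a connected set $T$, let
$D$ be the set of vertices outside $T$ with no neighbour in $T$.  Then
$T$ is interesting if and only if $H[D]$ has an edge.  It is maximal if,
in addition, every vertex outside $T\cup D$ covers all edges of $H[D]$
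\cite[Lemma~3.1]{lmrt}.  One matrix product gives, for every vertex, the
number of edges of a given subgraph that it misses.  So we can start with
$T=\{t\}$, where $t$ misses an edge of $H$, or else find that there is no
interesting set.

We then work in rounds.  Let $F$ be the edge set of $H[D]$ at the start
of a round, and define large, heavy and light from $F$ as in
Section~\ref{sec:order}, neighbourhoods being intersected with $V(F)$.
While the edge set of $H[D]$ is large, add to $T$ any vertex outside
$T\cup D$ whose neighbourhood is light.  This takes time $O(n^2)$, and
$T$ stays interesting by $(*)$.  If the edge set is still large, all
vertices outside $T\cup D$ have heavy neighbourhoods.  Test with one
matrix product whether one of them misses an edge of $H[D]$.  If none
does, $T$ is maximal.  If one does, add it to $T$; by $(*)$ the edge set
of $H[D]$ is no longer large.  So there are $O(\log n)$ rounds.  \qed

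\medskip

This does not by itself give a subcubic coloring algorithm for Artemis
graphs.  A hole of length $6$ has no two-pair, and adding an edge between
the vertices of one of its even pairs creates a hole of length $5$.  So
the elimination order, which let us fix all pairs in advance, has no
direct counterpart there.  We leave open whether all Artemis graphs can
be colored in time $O(n^{3-\varepsilon})$, and whether
Theorem~\ref{thm:main} holds for deterministic algorithms.

\end{document}
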